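\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\mathsf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[Exact transition probabilities for two-sided LERW]{Exact transition probabilities for two-sided loop-erased random walks with and without drift}
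\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The infinite two-sided loop-erased random walk describes a long loop-erased path near one of its inner points. For simple random walk on $\Z^2$, Bene\v{s}, Lawler and Viklund expressed its transition probabilities through determinants of solutions to signed Dirichlet problems. We compute the law in closed form, normalization included, for every nearest neighbor walk on $\Z^2$ with positive step probabilities, and more generally for the $Z$-invariant walks on isoradial graphs. It follows that the fraction of steps of a biased walk on $\Z^2$ that survive loop erasure is an explicit algebraic function of the step probabilities. For exponentially tilted simple random walk it is $(1-16\,p_{\rm left}\,p_{\rm right})^{3/8}$.
\end{abstract}

\maketitle

\section{Introduction}

Loop-erased random walk (LERW) is the self-avoiding walk (SAW) that remains when the loops of a random walk are deleted in the order in which they close. Its infinite \emph{two-sided} version describes the path near a point far from both ends. One runs the walk and its time reversal from $0$, conditions the first to avoid the loop erasure of the second, and joins the two loop erasures. For simple random walk (SRW) in dimensions two and three the conditioning is singular, and the measure was constructed by Lawler \cite{Ltwo}.

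Let $\hat p(\eta)$ be the probability that the two-sided path contains the SAW $\eta$. Bene\v{s}, Lawler and Viklund \cite[Theorem 1.1]{BLV} reduced $\hat p(\eta)$ to a limit of escape probabilities. For SRW on $\Z^2$ they showed \cite[Theorem 1.2]{BLV} that each transition probability is a signed Green's function times a ratio of two determinants, whose entries come from Dirichlet problems in the complement of the path. Here we allow arbitrary drift and anisotropy, and we evaluate $\hat p(\eta)$ itself.

Our walks live on an isoradial graph and jump from $x$ to $y$ with probability $c_{xy}h(y)/(d(x)h(x))$. The conductances $c$, the weights $d$ and the function $h$ are built from Jacobi functions of modulus $k\in[0,1)$; see Section~\ref{twosec}. Every nearest neighbor walk on $\Z^2$ with four positive step probabilities is of this form, and $k=0$ exactly when it has no drift. SRW on the triangular and hexagonal lattices are also of this form.

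For a SAW $\eta=[\eta_0,\dots,\eta_n]$ with $n\ge1$, let $c(\eta)$ be the product of its conductances, let $\eta^R$ be its reversal, and put
\[
[f,g]_\eta=c(\eta)\,\det\big(f(\eta_i),\,G(\eta_i,\eta_1),\dots,G(\eta_i,\eta_{n-1}),\,g(\eta_i)\big)_{i=0}^n .
\]
Here $G$ is the Green's function, which is the single integral \eqref{green}. We write $[f,g]^q_\eta$ for the same expression with the Green's function $G^q$ that changes sign around a chosen face $o$. We will show that $G^q$ is the finite sum of residues \eqref{Gamma}. Two more finite sums of residues, $u$ and $v$, are defined in \eqref{uv}.

\begin{theorem}\label{thm1}
Let $\eta$ be a SAW through $0$ and let $o$ be a face bordering an edge of $\eta$. Set
\[
D(\eta)=[1/h,h]_\eta,\qquad D^q(\eta)=[u,v]^q_\eta,\qquad W=\sum_{y\sim0}|D^q([0,y])| ,
\]
where each term of $W$ is computed with a face bordering its edge. If $k>0$, the conditioning event has probability $\rho=k^{3/2}W/(2d(0))>0$, and
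\begin{equation}\label{mainformula}
\hat p(\eta)=\frac{|D^q(\eta)|+k^{-3/2}D(\eta)}{W}.
\end{equation}
In particular, if $\eta^\zeta$ is the SAW obtained by adding a step to $\zeta$ and $\hat p(\eta)>0$, then
\[
\hat p(\eta^\zeta\mid\eta)=\frac{|D^q(\eta^\zeta)|+k^{-3/2}D(\eta^\zeta)}{|D^q(\eta)|+k^{-3/2}D(\eta)} .
\]
If $k=0$, the limit defining $\hat p$ exists and $\hat p(\eta)=|D^q(\eta)|/W$. This is also the limit of \eqref{mainformula} as $k\to0$.
\end{theorem}

On the square lattice the constant $\rho$ can be written without elliptic functions.

\begin{theorem}\label{thm2}
Let $S$ be a walk on $\Z^2$ with nonzero drift that steps right, left, up and down with positive probabilities $p_1,p_{-1},p_2,p_{-2}$. Put $P_j=p_j+p_{-j}$ and $c_j=\sqrt{p_jp_{-j}}$. Define $k'\in(0,1)$ by
\begin{equation}\label{kprime}
k'+\frac1{k'}=\frac{1-4c_1^2-4c_2^2}{4c_1c_2},
\end{equation}
and let $\sigma_1=k'c_1/c_2$, $\sigma_2=k'c_2/c_1$. Then, almost surely,
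\[
\lim_{n\to\infty}\frac{|LE(S[0,n])|}{n}=\rho
=\frac1{(1-k'^2)^{1/4}}\left[\frac{P_1-\sigma_1P_2}{\sqrt{1+\sigma_1}}+\frac{P_2-\sigma_2P_1}{\sqrt{1+\sigma_2}}\right].
\]
If $c_1=c_2$, that is, if $S$ is an exponential tilt of SRW, then
\begin{equation}\label{38}
\rho=(1-16\,p_1p_{-1})^{3/8}.
\end{equation}
For every $S$ as above and every $\eta$, the number $\hat p(\eta)+\hat p(\eta^R)$ is algebraic over the field generated by the step probabilities.
\end{theorem}

In terms of the mean step $m$, formula \eqref{38} reads $\rho=(2|m|^2-(m_1^2-m_2^2)^2)^{3/8}$. Thus $\rho\sim2^{3/8}|m|^{3/4}$ as $m\to0$, which is the off-critical counterpart of Kenyon's growth exponent $5/4$ \cite{K00}.

By Cramer's rule, $D^q(\eta)$ is $c(\eta)\det(G^q|_\eta)$ times a $2\times2$ determinant of the type found in \cite[Theorem 1.2]{BLV}. So for $k=0$ our formula has the shape of that result, with all ingredients evaluated. For $k>0$ the two orientations of $\eta$ have different probabilities and a second determinant appears. Even the transition probabilities then depend on the exact constant $k^{3/2}$ that weighs one determinant against the other.

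The closest earlier work besides \cite{BLV} is that of Kenyon and Wilson \cite{KW}. For SRW on $\Z^2$ they computed the Green's function on the double cover and showed that the spanning tree around the two-sided path, which they call the trunk, is determinantal with probabilities in $\mathbb Q[\sqrt2]$. On the triangular lattice they found the probability of a straight run and left the degree distribution open. In an example we show that on this lattice the degree of a trunk vertex is distributed as the independent sum
\begin{equation}\label{degree}
2+\mathrm{Bin}\big(2,\,3\sqrt3-5\big)+\mathrm{Bin}\big(2,\,1-\tfrac{\sqrt3}{2}\big).
\end{equation}

Several ideas below are borrowed. The combination of Fomin's identity \cite{Fomin} with a zipper of minus signs comes from \cite{K00,L14,BLV16}. The weights, the discrete exponentials and the formula for $G$ are due to Boutillier, de Tili\`ere and Raschel \cite{BdTR}, who extended \cite{K02}. Branched functions have been built from discrete exponentials by Dub\'edat \cite{Dub} and by Chelkak, Izyurov and Mahfouf \cite{CIM}, and, in the manner of Sommerfeld's diffraction integral, by Shanin and Korolkov \cite{SK}. Gluing isoradial graphs to transfer a constant between them is used for the Ising magnetization in \cite{CIM}. The value of our constant on $\Z^2$ is read off from Budd's enumeration of loops \cite{Budd}.

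The method needs planarity and reversibility, and gives nothing new in higher dimensions. For $k=0$ we take the infinite volume limit along discs and do not study other boundary conditions. For SRW on $\Z^2$ this limit is the measure of \cite{Ltwo,BLV}.

\section{Infinite two-sided LERW on isoradial graphs}\label{twosec}

Fix $k\in[0,1)$, let $k'=\sqrt{1-k^2}$, and let $K,K'$ be the complete elliptic integrals. We use standard identities for Jacobi functions \cite{Lawden}. \emph{Angles are measured in units in which a full turn is $2K$.} Thus the unit vector of direction $\alpha$ is $e^{i\pi\alpha/K}$. We write $\angle\xi$ for the direction of a vector $\xi$.

Take an edge-to-edge tiling of the plane by rhombi of side $1$ whose angles lie in $[2\delta,K-2\delta]$ for some $\delta>0$. Color its corners with two colors so that each side has ends of both colors. The corners of one color are the \emph{vertices} of an isoradial graph, the diagonals joining them are its \emph{edges}, and the other corners are identified with its \emph{faces}. We fix a vertex $0$ and a face $o$. Constants $c,C$ may depend on the graph and on the parameters of the walk.

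\begin{itemize}
\item The edge $xy$ has conductance $c_{xy}=\jsc\theta_{xy}$, where $\theta_{xy}$ is the angle at $x$ of the rhombus containing it.

\item Let $E(w)=i\cs(w)/\sqrt{k'}$, so that $E(w+K)=1/E(w)$. If a path of rhombus sides from $o$ to $x$ has directions $\alpha_1,\alpha_2,\dots$, put
\[
\ee(x,w)=\prod_jE(w-\alpha_j).
\]
This does not depend on the path. For a vertex $x$ it has period $2K$ and changes sign under $w\mapsto w+2iK'$. Its zeros and poles are real modulo $2iK'$.

\item Let $\Delta f(x)=d(x)f(x)-\sum_yc_{xy}f(y)$ be the $Z$-invariant Laplacian. By \cite[Section 3]{BdTR}, $\Delta\ee(\cdot,w)=0$ for all $w$, and this determines $d$. Moreover, $d(x)-\sum_yc_{xy}$ is the sum over $y\sim x$ of a continuous function of $\theta_{xy}$, which is positive if $k>0$ and zero if $k=0$. So for $k>0$,
\begin{equation}\label{kappa}
\kappa:=\sup_x\sum_yc_{xy}/d(x)<1 .
\end{equation}

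\item For $k>0$, \cite[Theorem 1]{BdTR} states that $G=\Delta^{-1}$ is given by
\begin{equation}\label{green}
G(x,y)=\frac{k'}{2\pi i}\int_{(\angle(y-x))}\frac{\ee(x,z)}{\ee(y,z)}\,dz .
\end{equation}
Here $\int_{(s)}$ is the integral from $s-iK'$ to $s+iK'$, and any $s$ may be used if $x=y$.

\item Fix $b\in\mathbb R$ and put $h(x)=\prod_j\dn(b-\alpha_j)/\sqrt{k'}$. Then $h=\ee(\cdot,b+iK')$ if $k>0$, and $h\equiv1$ if $k=0$. Replacing $b$ by $b+K$ turns $h$ into $1/h$. The walk and its time reversal have transition probabilities
\[
p(x,y)=\frac{c_{xy}\,h(y)}{d(x)\,h(x)},\qquad \check p(x,y)=\frac{c_{xy}\,h(x)}{d(x)\,h(y)} .
\]
\end{itemize}

\begin{lemma}\label{square}
Every walk on $\Z^2$ with positive step probabilities $p_{\pm1},p_{\pm2}$ arises in this way, with $k'\in(0,1]$ given by \eqref{kprime}. Horizontal and vertical edges have angles $\theta$ and $K-\theta$, where $k'\jsc^2\theta=c_1/c_2$.
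\end{lemma}

\begin{proof}
We have $2c_1+2c_2\le1$, with equality exactly when there is no drift, so \eqref{kprime} has a unique solution in $(0,1]$. Tile the plane by translates of the rhombus with side directions $\pm\theta/2$. The conductances are $C_1=\jsc\theta$ and $C_2=\cs\theta/k'$, so $C_1/C_2=c_1/c_2$. Taking $b=\theta/2$ in $\Delta h=0$ gives
\[
d=C_1\Big(\frac{\dn\theta}{k'}+\frac{k'}{\dn\theta}\Big)+C_2\Big(\dn\theta+\frac1{\dn\theta}\Big)=\frac{2\dn\theta}{k'\sn\theta\cn\theta}.
\]
Hence $d^2/4=(C_1+k'C_2)(C_1+C_2/k')$, and comparison with \eqref{kprime} yields $C_j/d=c_j$. This settles the case $k=0$.

If $k>0$, then $h$ is proportional to $e^{\lambda\cdot x}$ in lattice coordinates, where $\lambda=\lambda(b)$ lies on the closed convex curve $2c_1\cosh\lambda_1+2c_2\cosh\lambda_2=1$. Since $\lambda$ is continuous and $\lambda(b+K)=-\lambda(b)$, it takes every value on this curve. One of these values has $e^{2\lambda_j}=p_j/p_{-j}$.
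\end{proof}

\begin{defn}
Let $S^1,S^2$ be independent walks from $0$ with transition probabilities $\check p$ and $p$. For a finite set $A\ni0$, stop them on leaving $A$ and let
\[
V_A=\{LE(S^1)\cap S^2[1,\infty)=\emptyset\}.
\]
On $V_A$, let $\tilde\eta$ be the reversal of $LE(S^1)$ followed by $LE(S^2)$, and let $V_A^\eta\subset V_A$ be the event that $\eta$ is a directed subpath of $\tilde\eta$. For $k>0$ the walks are transient. We then define $V,V^\eta$ without stopping and put $\rho=\Prob(V)$, $\hat p(\eta)=\Prob(V^\eta)/\rho$. For $k=0$ we put
\[
\hat p(\eta)=\lim_{R\to\infty}\Prob(V^\eta_{A_R})/\Prob(V_{A_R}),\qquad A_R=\{x:|x|<R\}.
\]
\end{defn}

We first work in finite volume. Draw the graph with straight edges, not necessarily in its isoradial position. Let $A$ be the set of vertices in a large open disc of generic radius.

\begin{itemize}
\item A \emph{zipper} is a ray that starts inside the face $o$ and meets no vertex. Let $q_{xy}=-c_{xy}$ if the edge $xy$ crosses it, and $q_{xy}=c_{xy}$ otherwise. Let $\Delta^qf(x)=d(x)f(x)-\sum_yq_{xy}f(y)$.

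\item Let $\Delta_A,\Delta^q_A$ be the restrictions of these matrices to $A$, with inverses $G_A,G^q_A$. Expanding the logarithms of the determinants gives
\begin{equation}\label{M}
M_A:=\frac{\det\Delta^q_A}{\det\Delta_A}=\exp\Big\{2\sum_l\frac1{|l|}\prod_j\frac{c_{l_jl_{j+1}}}{d(l_j)}\Big\},
\end{equation}
where $l$ runs over rooted loops in $A$ of odd winding number about $o$.

\item An \emph{exit edge} $a$ joins $a_-\in A$ to $a_+\notin A$. Let $H_a=G_A(\cdot,a_-)c_a$ and $H^q_a=G^q_A(\cdot,a_-)q_a$, where only a crossing inside the disc counts for the sign of $q_a$. Let $\sgn(a,a')=\pm1$ be the cyclic orientation of the three points at which $a$, $a'$ and the zipper meet the circle.

\item For a SAW $\eta\subset A$ and a set $B\subset A\setminus\eta$, let
\[
Z(a,a')=\sum_\gamma c(\gamma)\,\frac{\det\Delta_{A\setminus(\gamma\cup B)}}{\det\Delta_A}.
\]
The sum is over paths $\gamma$ that enter $A$ by $a$, are self-avoiding in $A$, leave by $a'$, contain $\eta$ as a directed subpath and avoid $B$.

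\item Let $[f,g]_A$ be $c(\eta)$ times the determinant of $G_A|_{\eta\cup B}$ with the columns $\eta_0,\eta_n$ replaced by $f,g$. Define $[f,g]^q_A$ likewise from $G^q_A$.
\end{itemize}

A nonempty $B$ is needed only for \eqref{degree}. For $B=\emptyset$, apply the usual formula for the law of a loop erasure \cite[Proposition 9.5.1]{LL} to $S^1$, and then to $S^2$ in the remaining domain. This gives
\begin{equation}\label{VZ}
d(0)\,\Prob(V^\eta_A)=\sum_{a_+\ne a'_+}\frac{h(a'_+)}{h(a_+)}\,Z(a,a'),
\end{equation}
where the term $(a,a')$ corresponds to $S^1$ leaving by $a$ and $S^2$ by $a'$. The next lemma is a version of the identity in \cite{L14} and \cite[Theorem 3.1]{BLV16}.

\begin{lemma}\label{fomin}
Suppose that $o$ borders an edge of $\eta$. There is a sign $\varepsilon(\eta)$, independent of $B$, $a$, $a'$ and the radius, such that for $a\neq a'$,
\begin{align*}
Z(a,a')-Z(a',a)&=[H_a,H_{a'}]_A,\\
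Z(a,a')+Z(a',a)&=\varepsilon(\eta)\sgn(a,a')\,M_A\,[H^q_a,H^q_{a'}]^q_A .
\end{align*}
\end{lemma}

\begin{proof}
We use Fomin's identity \cite{Fomin} in the form
\[
\det\big(G^q_A(x_i,y_j)\big)=\sum_\tau\sgn(\tau)\sum_{(\gamma_i)}\prod_iq(\gamma_i)\;\frac{\det\Delta^q_{A\setminus\bigcup\gamma_i}}{\det\Delta^q_A}.
\]
Here $\tau$ is a permutation and the $\gamma_i$ are disjoint, possibly trivial, SAWs from $x_i$ to $y_{\tau(i)}$. It holds for arbitrary edge weights, as one sees by expanding Jacobi's formula for a minor of an inverse matrix over permutations.

In our determinants, each point of $B$ and each inner vertex of $\eta$ indexes both a row and a column, so it carries a trivial path. The two other paths extend $\eta$ to a path $\gamma$. It runs from $a$ to $a'$ if $\tau$ is the identity, and from $a'$ to $a$ if $\tau$ is the transposition. With the weights $c$ this is the first claim.

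With the weights $q$, note that no loop in $A\setminus\gamma$ winds about $o$, because $\gamma$ joins the boundary of $o$ to the circle. So the determinants in the numerators are those of $\Delta$. Next, $q(\gamma)>0$ exactly when $o$ and the point where the zipper meets the circle are on the same side of $\gamma$. Whether $o$ is to the left or right of $\gamma$ is determined by $\eta$. The side of the other point is determined by $\sgn(\tau)\sgn(a,a')$. Thus $\sgn(\tau)$ cancels, and all terms have the sign $\varepsilon(\eta)\sgn(a,a')$.
\end{proof}

Let $k>0$. By \eqref{kappa}, $G_A\to G$ and $G^q_A\to G^q$ as the disc grows, both limits are bounded, and $\Delta^q$ is injective on bounded functions. The loops of length $n$ in \eqref{M} stay within distance $O(n)$ of $o$ and contribute $O(n\kappa^n)$ to the sum. Hence $M_A$ has a finite limit $M$.

\begin{proposition}\label{abstractformula}
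Let $k>0$. There is a drawing of the graph in which $\log h$ is a linear coordinate. For a zipper along a level line of this coordinate, there are unique solutions $f_\pm$ of $\Delta^qf=0$ such that $f_\pm-h^{\pm1}$ is bounded. If $\eta$ passes through $0$ and $o$ borders an edge of $\eta$, then
\begin{align*}
d(0)\big(\Prob(V^\eta)-\Prob(V^{\eta^R})\big)&=D(\eta),\\
d(0)\big(\Prob(V^\eta)+\Prob(V^{\eta^R})\big)&=M\,\big|[f_-,f_+]^q_\eta\big| .
\end{align*}
\end{proposition}

\begin{proof}
The function
\[
r(\alpha)=\frac{\log(\dn(b-\alpha)/\sqrt{k'})}{\cos(\pi(b-\alpha)/K)}
\]
has period $K$. It is continuous and positive, since numerator and denominator have the same sign and the same simple zeros. Stretch each side of direction $\alpha$ by $r(\alpha)$ and extend affinely to the rhombi. The resulting map of the plane is locally bi-Lipschitz with uniform constants. It is therefore a covering, and hence a homeomorphism. In its image the edges are straight and $\log h$ is the coordinate in direction $b$. We use this drawing.

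By \eqref{kappa}, $\kappa^{-n}/h(S^2_n)$ is a supermartingale, so $h(S^2_n)\to\infty$ almost surely. In the same way $h(S^1_n)\to0$. Thus the two walks have finitely many points in common, and $S^j$ crosses the zipper a finite number $N_j$ of times. Starting the walks from $x$, put
\[
f_+(x)=h(x)\,\E^x[(-1)^{N_2}],\qquad f_-(x)=h(x)^{-1}\,\E^x[(-1)^{N_1}].
\]
The Markov property gives $\Delta^qf_\pm=0$. Since $h$ is bounded along the zipper, optional stopping gives $\Prob^x(N_2>0)\le C/h(x)$, so $f_+-h$ is bounded. The same argument applies to $f_-$, and uniqueness follows from injectivity.

The loop erasures of the stopped walks stabilize on every finite set, so $\Prob(V^\eta_A)\to\Prob(V^\eta)$. Let $I_-$ and $I_+$ be the sets of exit edges that lie entirely on the low and the high side of the line carrying the zipper. With probability tending to one, $S^1$ leaves by $I_-$ and $S^2$ by $I_+$. So we may restrict \eqref{VZ} to $I_-\times I_+$, where $\sgn(a,a')$ is constant. For the same reason,
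\[
\sum_{a\in I_\pm}h(a_+)^{\pm1}H_a\to h^{\pm1},\qquad \sum_{a\in I_\pm}h(a_+)^{\pm1}H^q_a\to f_\pm .
\]
Reversing $\eta$ exchanges $Z(a,a')$ and $Z(a',a)$. The claims now follow from Lemma~\ref{fomin} by bilinearity.
\end{proof}

\section{Infinite two-sided LERW: The exact solution}

It remains to compute $G^q$, $f_\pm$ and $M$, and to treat $k=0$. The first subsection gives the formulas, the second verifies them, and the third completes the proofs. An estimate needed only for $k=0$ is deferred to the Appendix.

\subsection{Spinors and sums of residues}

Write $\vartheta_x$ for a real representative of $\angle(x-o)$. A \emph{spinor} is a function of $(x,\vartheta_x)$ that changes sign when $\vartheta_x$ increases by $2K$. The operator $\Delta$ acts on spinors by continuing $\vartheta$ along edges. Given a zipper, choose $\vartheta$ to be continuous along the edges that do not cross it. This identifies spinors with functions and $\Delta$ with $\Delta^q$, and makes $G^q$ a spinor in each variable.

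All sums of residues below are over real poles. For a vertex $x$ and a function $\varphi$ with $\varphi(w+2K)=-\varphi(w)$, put
\[
\langle\varphi\rangle_x=\sum_{|w-\vartheta_x|<K}\Res_w\big(\ee(x,w)\varphi(w)\big),
\]
where only the poles of $\ee(x,\cdot)$ are included. We define the spinors
\begin{equation}\label{uv}
\begin{gathered}
u(x)=-i\langle\cn(b-\cdot)\rangle_x,\qquad v(x)=-i\langle\cn(b+K-\cdot)\rangle_x,\\
\psi(x,z)=\langle\ds(z-\cdot)\rangle_x .
\end{gathered}
\end{equation}
The first two are real. The third is meromorphic in $z$ and changes sign under translation by $2K$ or $2iK'$. For $k>0$, the identity $\ds(w+iK')=-ik\cn w$ gives
\begin{equation}\label{upsi}
ku=\psi(\cdot,b+iK'),\qquad kv=\psi(\cdot,b+K+iK').
\end{equation}

For $|\vartheta_x-\vartheta_y|\le K$, let
\begin{equation}\label{Gamma}
\Gamma(x,y)=k'\!\!\sum_{\vartheta_y<z\le\angle(y-x)}\!\!\Res_z\frac{\ee(x,z)}{\ee(y,z)}\;-\;\frac{k'}2\!\!\sum_{\vartheta_y<z\le\vartheta_y+2K}\!\!\Res_z\frac{\psi(x,z)}{\ee(y,z)},
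\end{equation}
and extend $\Gamma$ as a spinor in each variable. The first sum is empty if $x=y$. Any representative $\angle(y-x)>\vartheta_y$ may be used in it, because the residues in one period add up to zero. All poles and endpoints in these formulas scale with $K$. Hence $u$, $v$ and $\Gamma$ are continuous in $k\in[0,1)$.

If $x$ is a corner of the face $o$, then
\[
u(x)=\cn(b-\vartheta_x)/\sqrt{k'},\qquad v(x)=\cn(b+K-\vartheta_x)/\sqrt{k'}=-\sqrt{k'}\sd(b-\vartheta_x).
\]
For an edge $xy$ of $o$, put $s=b-\vartheta_x$ and $t=b-\vartheta_y$, so that $|s-t|=K-\theta_{xy}$. The addition formula for $\sn$ gives
\begin{equation}\label{edge}
|D^q([x,y])|=c_{xy}\sn(K-\theta_{xy})\,\frac{1-k^2\sn^2s\,\sn^2t}{\dn s\,\dn t}>0 .
\end{equation}
For $k=0$ this equals $\sin\theta_{xy}$. The other face bordering $xy$ gives the same value: the two directions are exchanged and shifted by $K$, and such a shift rotates the vector $(u,v)$ by a right angle.

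\subsection{Estimates and identification of the kernels}

A \emph{track} is a bi-infinite chain of rhombi in which consecutive ones share a side parallel to a fixed unit vector $\nu$. Thinking of $\nu$ as pointing up, the track is the region between a Lipschitz graph and its translate by $\nu$. We call the graph halfway between them its midline.

Let $x_0$ be a corner of the tiling and $x\ne x_0$ a vertex. Let $\alpha_1,\dots,\alpha_N$ be the directions of the tracks whose midlines separate $x_0$ from $x$, oriented from the side of $x_0$ to that of $x$. Opposite crossings of a track cancel, so
\[
x-x_0=\sum_{j=1}^Ne^{i\pi\alpha_j/K},\qquad \frac{\ee(x,w)}{\ee(x_0,w)}=\prod_{j=1}^NE(w-\alpha_j).
\]
The next lemma is of a standard kind (compare \cite{K02}). We include the form that we need.

\begin{lemma}\label{tracks}
\emph{(i)} If $\xi\neq x_0$ lies on an edge incident to $x$, then $\angle(\xi-x_0)$ is within $K-2\delta$ of each $\alpha_j$, modulo $2K$.

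\emph{(ii)} If the representatives $\alpha_j$ are chosen within $K$ of $\angle(x-x_0)$, then $|\alpha_i-\alpha_j|\le K-2\delta$ for all $i,j$.
\end{lemma}

\begin{proof}
The point $x_0$ is on or below the lower boundary of the $j$th track, and $\xi$ is on or above it. The segments of this boundary make angles at least $2\delta$ with $\pm\nu$. This proves (i). The same bound holds for any two points on opposite sides of the midline.

Therefore $\alpha_i-\alpha_j$ does not change if $x_0$ and $x$ move continuously without meeting the two midlines. One midline traverses all rhombi shared with the other track in the same direction, so the two cross at most once. If they cross, move $x_0$ and $x$ to opposite corners of the shared rhombus. Then $|\alpha_i-\alpha_j|$ is one of its angles. If they do not cross, the region containing $x$ is the whole upper side of one midline, say the $i$th. Send $x$ to infinity in direction $\alpha_i$ and apply the bound in (i) to the $j$th track.
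\end{proof}

\begin{lemma}\label{bound}
If $|s-\vartheta_x|\le\delta/2$ and $t\in\mathbb R$, then $|\ee(x,s+K+it)|\le1$. If $k=0$, the bound improves to $\exp\{-c|x-o|e^{-2|t|}\}$.
\end{lemma}

\begin{proof}
Let $L(r)=\log|E(r+it)|$. The addition formulas give
\[
e^{2L(r)}=\frac{1+XY}{X+Y},\qquad X=k'\jsc^2r,\quad Y=k'\sn^2(t,k')\in[0,1).
\]
So $L$ is even, decreases on $[0,K]$, and satisfies $L(K-r)=-L(r)$. Consequently, if $r,r'\ge0$ and $r+r'\le K-\delta$, then
\begin{equation}\label{pair}
L(r)+L(r')\ge L(r)-L(r+\delta)\ge0 .
\end{equation}
For $k=0$ we have $L(r)=\operatorname{artanh}(\cos2r/\cosh2t)$, and the middle term is at least $ce^{-2|t|}$.

Apply Lemma~\ref{tracks} with $x_0=o$. Put $a_j=\alpha_j-\vartheta_x$ and $r_j=|\alpha_j-s|$. We need a lower bound for $\sum L(r_j)$, and we know that $\sum\sin(\pi a_j/K)=0$. By symmetry assume $\max a_j\ge a:=-\min a_j$. Then $0\le a\le K/2-\delta$ by (ii).

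Call $j$ \emph{bad} if $a_j>K/2-\delta$. For such $j$ we have $a<a_j<K-a$, and so $\sin(\pi a_j/K)>\sin(\pi a/K)$. Every negative $a_i$ has $|\sin(\pi a_i/K)|\le\sin(\pi a/K)$. Hence each bad $j$ can be paired with its own index $i$ such that $a_i<0$. For these pairs, (ii) gives $r_i+r_j\le K-\delta$. Every unpaired index has $2r_j\le K-\delta$. Now add up \eqref{pair} and use $N\ge|x-o|$.
\end{proof}

\begin{lemma}\label{psi}
The spinors $u$, $v$ and $\psi(\cdot,z)$ are annihilated by $\Delta$. If $k>0$, then
\[
|\psi(x,z)-\ee(x,z)|\le C\qquad\text{whenever }|\Re z-\vartheta_x|\le K .
\]
\end{lemma}

\begin{proof}
Let $y\sim x$. By Lemma~\ref{tracks}(i), no pole of $\ee(y,\cdot)$ is crossed as the points $\vartheta_y\pm K$ move to $\vartheta_x\pm K$. So $\langle\varphi\rangle_y$ may be computed on the interval used for $x$, and the first claim follows from $\Delta\ee=0$.

For the second, choose $s=\vartheta_x\pm\delta/2$ such that $|\Re z-s|\le K-\delta/2$. The function $w\mapsto\ee(x,w)\ds(z-w)$ lives on the cylinder $\C/2iK'\Z$ and changes sign under translation by $2K$. The residue theorem on $|\Re w-s|\le K$ gives
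\[
\psi(x,z)-\ee(x,z)=\frac1{\pi i}\int_{(s+K)}\ee(x,w)\ds(z-w)\,dw .
\]
On this contour $|\ee(x,w)|\le1$ by Lemma~\ref{bound}, and $z-w$ stays at distance at least $\delta/2$ from the poles of $\ds$.
\end{proof}

\begin{proposition}\label{kernels}
If $k>0$, then $G^q=\Gamma$, $f_+=\pm ku$ and $f_-=\pm kv$.
\end{proposition}

\begin{proof}
Fix $y$, and write $\Gamma(\cdot,y)=\Gamma_1+\Gamma_2$ as in \eqref{Gamma}. Given finitely many $x$, take $s>\vartheta_y$ close enough to $\vartheta_y$. By \eqref{green} and the residue theorem,
\begin{equation}\label{integrals}
\begin{split}
\Gamma_1(x)&=G(x,y)-\frac{k'}{2\pi i}\int_{(s)}\frac{\ee(x,z)}{\ee(y,z)}\,dz,\\
\Gamma_2(x)&=\frac{k'}{2\pi i}\int_{(s)}\frac{\psi(x,z)}{\ee(y,z)}\,dz .
\end{split}
\end{equation}
So $\Gamma_2$ is a spinor with $\Delta\Gamma_2=0$, and $\Gamma_1$ is an ordinary function with $\Delta\Gamma_1=\mathbf 1_y$.

Suppose that an edge incident to $x$ meets the ray from $o$ of direction $\vartheta_y+K$. This edge does not contain $y$, since it would otherwise pass through $o$. As $\xi$ moves along it from $x$ to the ray, $\angle(y-\xi)$ moves from $\angle(y-x)$ to $\vartheta_y$. By Lemma~\ref{tracks}(i) with $x_0=y$, it meets no pole of $\ee(x,\cdot)/\ee(y,\cdot)$. Hence $\Gamma_1(x)=0$. Thus $\Gamma_1$ vanishes at both ends of every edge meeting the ray, and its extension as a spinor still satisfies $\Delta\Gamma_1=\mathbf 1_y$.

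Adding the two lines of \eqref{integrals} gives
\[
\Gamma(x,y)=G(x,y)+\frac{k'}{2\pi i}\int_{(\vartheta_y)}\frac{\psi(x,z)-\ee(x,z)}{\ee(y,z)}\,dz .
\]
Since $1/\ee(y,z)=\ee(y,z+K)$, Lemmas~\ref{bound} and~\ref{psi} show that this is bounded. By injectivity, $\Gamma=G^q$.

Now use the drawing and the zipper of Proposition~\ref{abstractformula}. By \eqref{upsi} and Lemma~\ref{psi}, the function $ku/h$ is everywhere within $C/h$ of $1$ or $-1$. Where $h$ is large we are away from the zipper, so $ku/h$ is harmonic for $p$ there. As $p(x,y)$ is bounded below on edges, an average of numbers close to $\pm1$ can be close to $\pm1$ only if all signs agree. So $u$ has the same sign at neighboring vertices where $h$ is large.

Any two vertices are joined by a path within bounded distance of the segment between them, and $\log h$ is linear. Hence $u$ has one sign on $\{h>C'\}$ for large $C'$. It follows that $\pm ku-h$ is bounded, and so $f_+=\pm ku$. Replacing $b$ by $b+K$ gives $f_-$.
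\end{proof}

\begin{lemma}\label{constant}
If $k>0$, then $M=k^{-1/2}$ for every face of every graph considered here.
\end{lemma}

\begin{proof}
Apply Propositions~\ref{abstractformula} and~\ref{kernels} to a single edge, with one of its ends as the origin. By \eqref{edge} and the remark after it, the two faces bordering the edge have the same $M$. So $M$ depends only on the graph. By the tail bound for \eqref{M}, two graphs that have arbitrarily large discs in common have the same $M$.

At each corner of the tiling there is a side within angle $K/2-\delta$ of any given direction. So there is a bi-infinite path of sides, all within this angle of the positive real direction. Its translates by $i\Z$, joined by vertical unit segments, form a second tiling, with angles in $[\delta,K-\delta]$. We can glue the first tiling below the path to the second above it. We can also glue the second to the tiling by squares along a vertical line. Each glued tiling has arbitrarily large discs in common with both of its parts. So it suffices to treat $\Z^2$ with $\theta=K/2$.

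There each step in \eqref{M} has a weight $t$, and \eqref{kprime} gives $4t=2\sqrt{k'}/(1+k')$. Budd \cite{Budd} proved that the sum of $t^{|l|}/|l|$ over rooted loops of winding number $n\ge1$ about a face is
\[
\frac1n\,\frac{Q^n}{1-Q^{2n}},
\]
where $Q$ is the square of the nome of the modulus $4t$. (This is his $L_n^{\rm odd}(t)$.) By Landen's transformation, $Q$ is the nome of the modulus $k'$. Summing over odd $n$ of both signs and using Jacobi's product for the complementary modulus, we get
\[
M=\prod_{j\ge1}\Big(\frac{1+Q^{2j-1}}{1-Q^{2j-1}}\Big)^2=k^{-1/2}.\qedhere
\]
\end{proof}

For $k=0$ we use the isoradial drawing and the following result, which is proved in the Appendix.

\begin{proposition}\label{critical}
Let $k=0$. Then $G^q_{A_R}\to G^q:=\Gamma$ and $|u(x)|+|v(x)|\le C|x-o|^{1/2}$. Moreover, for each finite set $U$ of vertices there is $C$ with the following property. For large $R$ there are real linear functionals $\ell_1,\ell_2$ such that every real $f$ with $|f|\le1$ on $A_R$ and $\Delta^qf=0$ on $A_{R-2}$ satisfies
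\[
|\ell_j(f)|\le CR^{-1/2},\qquad \max_U|f-\ell_1(f)u-\ell_2(f)v|\le CR^{-3/2}.
\]
\end{proposition}

\subsection{Proofs of the theorems and an example}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Note that $|D^q(\eta)|$ does not depend on the representatives $\vartheta_x$. For $k>0$, Propositions~\ref{abstractformula} and~\ref{kernels} and Lemma~\ref{constant} give
\[
2d(0)\,\Prob(V^\eta)=k^{3/2}|D^q(\eta)|+D(\eta).
\]
Sum this over $\eta=[0,y]$. Since $\Delta h=\Delta(1/h)=0$, we have $\sum_yD([0,y])=0$. This yields the value of $\rho$, which is positive by \eqref{edge}, and then \eqref{mainformula}.

Let $k=0$ and $A=A_R$. Write $\bar Z(\eta,B)$ for the sum of $Z(a,a')$ over pairs with $a_+\ne a'_+$, and take $U\supset\eta\cup B$. Since $\sum_a|H^q_a|\le\sum_aH_a=1$, Proposition~\ref{critical} applies to $\sum_a\pm H^q_a$ for every choice of signs. So $\sum_a|\ell_j(H^q_a)|\le CR^{-1/2}$, and the errors in the expansions of the $H^q_a$ on $U$ add up to $O(R^{-3/2})$ in absolute value. The bracket $[\cdot,\cdot]^q_A$ is an alternating bilinear form with bounded coefficients. Lemma~\ref{fomin} therefore gives
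\begin{equation}\label{Zbar}
\bar Z(\eta,B)=\varepsilon(\eta)\,M_A\big(\Lambda_R\,[u,v]^q_A+O(R^{-2})\big),
\end{equation}
where
\[
\Lambda_R=\sum_{a_+\ne a'_+}\sgn(a,a')\,\ell_1(H^q_a)\,\ell_2(H^q_{a'})
\]
is the same for all $\eta$ and $B$ in $U$.

To bound $\Lambda_R$ from below, let $\eta'$ be a single edge of $o$, with angle $\theta$, and let $B=\emptyset$. On $A$ we have $(u,v)=\sum_a\pm(u(a_+),v(a_+))H^q_a$. Substitute this in $[u,v]^q_A$. Pairs with $a_+=a'_+$ cancel, and the other pairs have coefficients $O(R)$. By \eqref{edge} and Lemma~\ref{fomin},
\[
\sin\theta\le CR\sum_{a_+\ne a'_+}\big|[H^q_a,H^q_{a'}]^q_A\big|=2CR\,\bar Z(\eta',\emptyset)/M_A .
\]
Hence $|\Lambda_R|\ge c/R$, and the error in \eqref{Zbar} is $o(\Lambda_R)$. It follows that
\[
\bar Z(\eta,\emptyset)/\bar Z(\eta',\emptyset)\to|D^q(\eta)|/\sin\theta .
\]
This applies in particular to two edges of one face. Passing from face to face, it holds for every edge $\eta'$. By \eqref{VZ}, $\Prob(V^\eta_A)/\Prob(V_A)=\bar Z(\eta,\emptyset)/\sum_y\bar Z([0,y],\emptyset)$, which tends to $|D^q(\eta)|/W$.

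Finally, as $k\to0$ we have $h=1+O(k^2)$ on $\eta$, and $|G|\le k'K'/\pi=O(\log(1/k))$. So $D(\eta)=O(k^2\log^{n-1}(1/k))=o(k^{3/2})$, while $D^q$ is continuous in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In \eqref{edge} put $X=\dn s/\sqrt{k'}$ and $Y=\dn t/\sqrt{k'}$. From $k^2\sn^2=1-\dn^2$ we get
\[
k^2|D^q([x,y])|=c_{xy}\sn(K-\theta_{xy})\Big[\frac XY+\frac YX-k'\Big(XY+\frac1{XY}\Big)\Big].
\]
Here $X/Y$ and $XY$ are the ratios of the values of $h$ along the two diagonals of the rhombus. For a horizontal edge in Lemma~\ref{square}, the square bracket is thus $P_1/c_1-k'P_2/c_2$. Also $c_{xy}=dc_1$ and $\cs^2(K-\theta)=\sigma_1$. Hence
\[
k^2|D^q([x,y])|/d=(P_1-\sigma_1P_2)/\sqrt{1+\sigma_1}.
\]
Vertical edges are symmetric, and the formula for $\rho$ follows from Theorem~\ref{thm1}. If $c_1=c_2$, it becomes $((1-k')/(1+k'))^{3/4}$. By \eqref{kprime}, $((1-k')/(1+k'))^2=1-16c_1^2$, which gives \eqref{38}.

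Regeneration times in the direction of the drift cut $S$ into pieces that do not overlap. After the first, these are i.i.d.\ with finite mean duration. So $|LE(S[0,n])|/n$ converges almost surely to a constant, which we identify by taking expectations. The number of vertices of $LE(S[0,n])$ is the number of $j\le n$ with $LE(S[0,j])\cap S[j+1,n]=\emptyset$.

The probability that $LE(S[0,j])=\gamma$ is the coefficient of $t^j$ in
\[
t^{|\gamma|}\,p(\gamma)\det\big((I-tp)^{-1}|_\gamma\big).
\]
This is unchanged if both $\gamma$ and the walk are reversed. So the $j$th event has probability $\Prob(LE(S^1[0,j])\cap S^2[1,n-j]=\emptyset)$, which tends to $\rho$ as $j,n-j\to\infty$. The constant is therefore $\rho$.

Lastly, $\hat p(\eta)+\hat p(\eta^R)=2|D^q(\eta)|/W$. All poles lie in $\pm\theta/2+K\Z$. So the residues in \eqref{uv} and \eqref{Gamma} are rational over $\mathbb Q(i)$ in $\sqrt{k'}$ and the values of $\sn,\cn,\dn$ at $\theta$ and $b\pm\theta/2$. These numbers are algebraic in the step probabilities, because $k'\jsc^2\theta=c_1/c_2$ and $\dn^2(b\pm\theta/2)=k'e^{\lambda_1\mp\lambda_2}$.
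\end{proof}

We finish with the law at a single vertex when there is no drift.

\begin{example}
Let $k=b=0$, let $o$ be a face at $0$, and put $\Psi=u+iv$. Then $\Psi(0)=e^{i\vartheta_0}$, and \eqref{Gamma} gives $G^q(0,0)=1/2$. Let $y\sim0$, and continue $\vartheta$ along the edge. Let $\alpha$ and $\beta=\alpha+\theta$ be the directions of the sides at $0$ of its rhombus, chosen in $[\vartheta_0-\frac\pi2,\vartheta_0+\frac\pi2]$. Put $F(w)=-\cot(w-\alpha)\cot(w-\beta)$. The first sum in \eqref{Gamma} vanishes, and
\[
\Psi(y)=\sum\Res F(w)\cot(w-\vartheta_0)e^{iw},\qquad 2G^q(0,y)=\sum\Res\frac{F(w)}{\sin(w-\vartheta_0)},
\]
with residues at $\alpha$, $\beta$ and $\vartheta_0$. Consequently
\begin{align*}
\Psi_0(y):=\Psi(y)-2G^q(0,y)\Psi(0)&=i\sum\Res F(w)e^{iw}\\
&=2\cot\theta\,\sin(\theta/2)\,e^{i(\alpha+\beta)/2}.
\end{align*}
Eliminating the row and column of $0$ in $D^q([y,0,y'])$ replaces $\Psi$ by $\Psi_0$. If the edges $0y$ and $0y'$ meet at an angle of $\phi\in(0,2\pi)$ radians, we obtain
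\[
\hat p\big([y,0,y']\mid[y,0]\big)=\frac{\sin(\theta_{0y'}/2)}{\cos(\theta_{0y}/2)}\,\sin\frac\phi2 .
\]
For a straight step this is $\sqrt2-1$ on the square lattice and $2-\sqrt3$ on the triangular lattice, in agreement with \cite{BLV,KW}.

Now take the triangular lattice, where $\theta=\pi/6$ and $c=1/\sqrt3$. Complete $\tilde\eta$ by Wilson's algorithm, with $\tilde\eta$ and the complement of $A_R$ as the root. Let $B$ be a set of neighbors of $0$ not on $\tilde\eta$. By the matrix-tree theorem, they are all joined directly to $0$ with conditional probability $c^{|B|}\det\Delta_{A\setminus(\tilde\eta\cup B)}/\det\Delta_{A\setminus\tilde\eta}$. Given only that $\tilde\eta$ contains $\eta=[y,0,y']$, the probability that the algorithm adds these edges is thus $c^{|B|}\bar Z(\eta,B)/\bar Z(\eta,\emptyset)$. Its limit is read off from \eqref{Zbar}.

Label the neighbors $y_1,\dots,y_6$ counterclockwise, with $y_1,y_6$ on $o$, and put
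\[
T_{ij}=c\,\big(G^q(y_i,y_j)-2G^q(y_i,0)G^q(0,y_j)\big).
\]
Eliminate $0$ as before and expand multilinearly in the columns. We find that the limit of $\E[(1+t)^{\deg(0)-2}\mid\eta]$ is the determinant of $I+tT$ with the columns $y,y'$ replaced by $\Re\Psi_0,\Im\Psi_0$, divided by its value at $t=0$.

The matrix $T/c$ is the signed Green's function killed at $0$. Once $0$ is removed, winding about $o$ is the same as winding about $0$. So by rotation invariance, $T_{ij}=t_{|i-j|}$ with $t_{6-j}=-t_j$. The residue formula above gives
\[
G^q(0,y_1)=1-\tfrac{\sqrt3}2,\qquad G^q(0,y_2)=G^q(0,y_5)=G^q(y_1,y_2)=\sqrt3-\tfrac32 .
\]
Also $G^q(y_1,y_1)=1/2$, and reflection in the line through $y_1,o,y_5$ gives $G^q(y_1,y_5)=0$. Therefore
\[
t_0=2-\sqrt3,\qquad t_1=\tfrac12(3\sqrt3-5),\qquad t_2=\tfrac12(7-4\sqrt3),\qquad t_3=0 .
\]
The eigenvectors of $T$ are $(e^{imj\pi/6})_j$ for $m=\pm1,\pm3,\pm5$, with eigenvalues $t_0+2t_1\cos(m\pi/6)+2t_2\cos(m\pi/3)$. Since $\Psi_0$ is the eigenvector with $m=1$, Cramer's rule removes the factors $m=\pm1$ from $\det(I+tT)$. What remains is
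\[
\big(1+(3\sqrt3-5)t\big)^2\,\big(1+(1-\tfrac{\sqrt3}2)t\big)^2 .
\]
This proves \eqref{degree}. It also shows that the degree is independent of which two edges the trunk uses. \qed
\end{example}

\section*{Appendix: Proof of Proposition \ref{critical}}

Here $k=0$, so $K=\pi/2$, $K'=\infty$, $E=i\cot$ and $\ds=1/\sin$. Changing $b$ only rotates $(u,v)$, so we take $b=0$. By Proposition~\ref{kernels} and continuity in $k$, the kernel $\Gamma$ is real and symmetric, and $\Delta^q\Gamma(\cdot,y)=\mathbf 1_y$.

We first bound $u$ and $v$. Let $N$ be the number of tracks separating $o$ from $x$. By Lemma~\ref{tracks}(ii), $N\le C|x-o|$. Write the sums of residues as integrals around the rectangle $|\Re w-\vartheta_x|\le\pi/2$, $|\Im w|\le T$, where $e^{2T}=N+1$. On its vertical sides $|\ee|\le1$ by Lemma~\ref{bound}. On its horizontal sides $|\ee|\le(\coth T)^N\le e^2$. Hence $|u(x)|+|v(x)|\le Ce^T\le C|x-o|^{1/2}$.

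Next we claim that there are real $g_1(y),g_2(y)=O(|y|^{-1/2})$ such that, for $x\in U$ and large $|y|$,
\begin{equation}\label{expansion}
\Gamma(x,y)=u(x)g_1(y)+v(x)g_2(y)+O(|y|^{-3/2}). \tag{A.1}
\end{equation}
By Lemma~\ref{bound},
\begin{equation}\label{decay}
|1/\ee(y,s+it)|\le\exp\{-c|y|e^{-2|t|}\},\qquad|s-\vartheta_y|\le\delta/2 . \tag{A.2}
\end{equation}
The poles of $\ee(x,\cdot)$ and $\psi(x,\cdot)$, $x\in U$, form a fixed finite set modulo $\pi$. By \eqref{decay} and Cauchy's estimates, every residue of $\ee(x,\cdot)/\ee(y,\cdot)$ or $\psi(x,\cdot)/\ee(y,\cdot)$ within $\delta/4$ of $\vartheta_y$ is $O(e^{-c|y|})$. Since $\angle(y-x)-\vartheta_y\to0$ modulo $\pi$, the first sum in \eqref{Gamma} is of this order.

The second term of \eqref{Gamma} is still the integral $\Gamma_2$ in \eqref{integrals}, because the integrand decays at $\pm i\infty$. With an error $O(e^{-c|y|})$, we move its contour to a line $\Re z=s$ within $\delta/4$ of $\vartheta_y$ and at distance at least $c$ from the fixed set of poles. We use the same line for all $x\in U$. On it, expanding $1/\sin(z-w)$ gives
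\[
\psi(x,z)=\pm2e^{\pm iz}\big(u(x)\mp iv(x)\big)+O(e^{-3|t|}),\qquad z=s+it,\quad\pm t\ge0 .
\]
For $j=1,3$ we have $\int e^{-j|t|}\exp\{-c|y|e^{-2|t|}\}\,dt=O(|y|^{-j/2})$. Integrating and taking real parts proves \eqref{expansion}.

In particular, $\Gamma(x,\cdot)$ tends to zero at infinity. The difference $\Gamma(x,\cdot)-G^q_{A_R}(x,\cdot)$ is annihilated by $\Delta^q$ on $A_R$, so its absolute value is subharmonic there. The maximum principle gives $G^q_{A_R}\to\Gamma$.

Finally, let $f$ be as in the proposition. We use two facts about isoradial graphs from \cite[Section 2]{CS}. Linear functions are harmonic, and a harmonic function bounded by $1$ in a disc of radius $r$ has increments $O(1/r)$ along edges at the center. Let $\chi(y)=\chi_0(y/R)$, where $\chi_0$ is smooth, equals $1$ on the disc of radius $1/4$, and vanishes outside the disc of radius $1/2$. Then
\[
\Delta^q(\chi f)(y)=f(y)\,\Delta\chi(y)+\sum_{y'\sim y}\big(\chi(y)-\chi(y')\big)\big(q_{yy'}f(y')-c_{yy'}f(y)\big).
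\]
This vanishes unless $R/5\le|y|\le3R/5$. The first term is $O(R^{-2})$ by Taylor's formula. On the disc of radius $R/10$ about such a $y$, the function $f$ is harmonic after a change of signs, so the second term is $O(R^{-2})$ as well. Thus $\sum_y|\Delta^q(\chi f)(y)|\le C$.

For $x\in U$ we have $f(x)=\sum_y\Gamma(x,y)\,\Delta^q(\chi f)(y)$. By \eqref{expansion}, the functionals $\ell_j(f)=\sum_yg_j(y)\,\Delta^q(\chi f)(y)$ have the required properties. \qed

\end{document}
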